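\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{notation}{Notation}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Der}{\operatorname{Der}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title[Theta characteristics and the two-form on moduli of sheaves]
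{O'Grady's conjecture on theta characteristics and the two-form on
moduli of sheaves of arbitrary rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\theta$ be a theta characteristic on a nonsingular complex projective
curve of genus at least two, and $E$ a general stable bundle of given rank
and determinant. Using infinitesimal elementary transforms, we prove that
$h^0(\ad E\otimes\theta)\leq 1$, as conjectured by O'Grady. As an
application, a two-form on a minimal surface of general type with
nonsingular zero scheme induces a two-form of generic corank at most one
on the moduli space of semistable sheaves of any rank and determinant, when
$c_2$ is large.
\end{abstract}

\maketitle

\section*{Introduction}

Consider a polarized nonsingular complex projective surface $(X,H)$ and
the moduli scheme $\cM=\cM_H(r,L,c_2)$ of semistable sheaves on $X$ of rank
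$r\geq2$, determinant $L$ and second Chern class $c_2$. By Mukai \cite{Mk}
and Tyurin \cite{Ty}, a holomorphic two-form $\omega$ on $X$ induces a
two-form $\tau_\omega$ on the nonsingular stable locus of $\cM$. At a
vector bundle $\cF$ it is given, up to a nonzero constant, by
\begin{equation}\label{eq:form}
\tau_\omega(u,u')=\int_X\tr(u\cup u')\wedge\omega,
\qquad u,u'\in H^1(X,\ad\cF),
\end{equation}
where $\ad\cF$ is the sheaf of traceless endomorphisms. If $\omega$ has no
zeros, this form is nondegenerate. If the zero scheme of $\omega$ is a
nonsingular curve $C$, then $\theta=K_X|_C$ is a theta characteristic, and
the kernel of $\tau_\omega$ at an unobstructed bundle is
$H^0(C,\ad\cF|_C\otimes\theta)$. This led O'Grady \cite{O3} to conjecture
that $h^0(\ad E\otimes\theta)\leq1$ for a general stable bundle $E$ on a
curve of genus at least two. The purpose of this article is to prove his
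conjecture.

\begin{thm}\label{thm:curve}
Let $C$ be a nonsingular connected complex projective curve of genus
$g\geq2$, $\theta$ a theta characteristic on $C$, and $L$ a line bundle
of degree $d$. If $E$ is a general stable bundle of rank $r\geq2$ and
determinant $L$, then
\[
h^0(C,\ad E\otimes\theta)=
\begin{cases}
0 & \text{if $(r-1)(d+h^0(\theta))$ is even,}\\
1 & \text{if $(r-1)(d+h^0(\theta))$ is odd.}
\end{cases}
\]
\end{thm}

The paper is arranged as follows. Section \ref{s:background} collects known
facts. In Section \ref{s:transforms} we pass to the generic bundle $E$ and
describe its first-order deformations by differential operators with
prescribed poles. An operator with one simple pole is an infinitesimal
elementary transform. In Section \ref{s:eigen} we apply these operators to
$A=H^0(\ad E\otimes\theta)$. The elements of $A$ commute, and we show that
if $m=\dim A\geq2$, then all their eigenvalues are constant multiples of a
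single one. In Section \ref{s:variation} we determine the space of
first-order variations of the eigenvalues of a generic element of $A$. If
the normalized spectral curve has $n$ components, this space has dimension
at least $m+n-1$. When $m\geq 2$, the result of Section \ref{s:eigen} bounds
its dimension by $n$, and Theorem \ref{thm:curve} follows. In Section
\ref{s:surface} we return to surfaces and deduce:

\begin{thm}\label{thm:surface}
Suppose that the zero scheme of $\omega\in H^0(K_X)$ is a nonsingular
connected curve of genus at least two. Fix $H$, $L$ and $r\geq2$. If $c_2$
is sufficiently large, then the corank of $\tau_\omega$ at a general point
of $\cM_H(r,L,c_2)$ is $0$ or $1$, according as
\[ \dim\cM=2rc_2-(r-1)L^2-(r^2-1)\chi(\OO_X) \]
is even or odd. In particular, $\tau_\omega$ is generically nondegenerate
whenever $r$ is odd.
\end{thm}

Let us comment on the hypotheses. In Theorem \ref{thm:curve} neither $C$
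nor $\theta$ is assumed to be general. The bound fails in genus zero and
one; see Remark \ref{rem:lowgenus}. On a minimal surface of general type,
a nonsingular canonical curve is connected of genus $K_X^2+1$, so Theorem
\ref{thm:surface} applies to it. We do not treat singular canonical curves.

We now turn to earlier work. The parity in Theorem \ref{thm:curve} is a
consequence of Mumford's theorem \cite{Mu}, and is already explained in
\cite{O3}. In rank two, the generic nondegeneracy of $\tau_\omega$ was
obtained by O'Grady \cite{O1} and by Li \cite{Li}, who used it in his
computation of the Kodaira dimension of $\cM$. Brussee \cite{Br} computed
the generic rank of the form by means of Donaldson and Seiberg--Witten
invariants. O'Grady remarks in \cite{O3} that he could not extend the
rank-two proofs to higher rank, and we know of no later proof.

Several of our ingredients have classical models. Varying a bundle by
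elementary transforms at a point is the method of Narasimhan--Ramanan
\cite{NR}. Lemma \ref{lem:commute} is the usual vanishing of a Petri map at
a general point. The exclusion of nilpotent sections in Lemma
\ref{lem:nilpotent} is parallel to Laumon's theorem that a general bundle
is very stable \cite{La}. Spectral curves are used as in \cite{BNR}, and the
pole estimate in Proposition \ref{prop:variation} is the one familiar from
equigeneric deformations of curves.

\begin{notation}
\begin{enumerate}
\item $\End E=\OO\oplus\ad E$ is the sheaf of endomorphisms of a vector
bundle $E$. A theta characteristic is a line bundle $\theta$ with
$\theta^{\otimes2}\simeq K_C$.
\item For a vector bundle $V$ on a curve with function field $F$, we write
$V_F$ for the space of rational sections, $V_x$ for the stalk at a closed
point $x$, and $V|_x$ for the fiber. We often use the exact sequence
\begin{equation}\label{eq:principal}
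V_F\longrightarrow\bigoplus_x V_F/V_x\longrightarrow H^1(V)
\longrightarrow0.
\end{equation}
\end{enumerate}
\end{notation}

\section{Background materials}\label{s:background}

Until the end of Section \ref{s:variation}, $C$, $\theta$, $r$ and $d$ are
as in Theorem \ref{thm:curve}. The stack of rank-$r$ bundles on $C$ with
given degree, or with given determinant, is smooth and irreducible. Stable
bundles form a nonempty open substack. Over an algebraically closed field
of characteristic zero, a stable bundle $E$ is simple, and $\End E$ is
semistable of degree zero \cite[Theorem 3.1.4]{HL}.

Tensoring $E$ with a line bundle does not change $\ad E$, and
$\operatorname{Pic}^0(C)$ is divisible. So it is enough to prove Theorem
\ref{thm:curve} for a general bundle of degree $d$.

\begin{lem}\label{lem:parity}
For every bundle $E$ of rank $r$ and degree $d$,
\[ h^0(\ad E\otimes\theta)\equiv(r-1)(d+h^0(\theta))\pmod 2. \]
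\end{lem}

\begin{proof}
The trace gives a nondegenerate $K_C$-valued quadratic form on
$\ad E\otimes\theta$. By \cite{Mu}, the parity of $h^0$ of such a bundle is
constant in connected families. Hence we may take $E=\bigoplus L_i$ with
line bundles $L_i$ of degree $d_i$. By the Riemann--Roch theorem,
\[
h^0(\ad E\otimes\theta)\equiv(r-1)h^0(\theta)+\sum_{i<j}(d_i-d_j)
\equiv(r-1)(h^0(\theta)+d).\qedhere
\]
\end{proof}

The following theorem of Gieseker--Li \cite{GL} and O'Grady \cite{O2} will
be needed only in Section \ref{s:surface}; see also \cite[Chapter 9]{HL}.

\begin{fact}\label{fact:surface}
Fix $(X,H)$, $r$, $L$ and a line bundle $N$ on $X$. If $c_2$ is
sufficiently large, then $\cM_H(r,L,c_2)$ is nonempty, irreducible and
generically nonsingular of dimension $2rc_2-(r-1)L^2-(r^2-1)\chi(\OO_X)$.
Its general point is a stable vector bundle $\cF$ with
$H^0(\ad\cF\otimes N)=0$.
\end{fact}

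\section{Infinitesimal elementary transforms of the generic bundle}
\label{s:transforms}

Choose a family of stable bundles of rank $r$ and degree $d$ on $C$,
parametrized by an irreducible variety $S$ which is \'etale over the moduli
space. Its Kodaira--Spencer map is an isomorphism. Let $\Omega$ be any
algebraically closed field containing $\CC(S)$, and let $E$ be the resulting
stable bundle on $C_\Omega$. For a line bundle $M$ on $C$, the dimension of
$H^i(C_\Omega,\ad E\otimes M)$ over $\Omega$ is the value taken by a general
complex bundle. In Sections \ref{s:transforms}--\ref{s:variation} all
sheaves and points are taken on $C_\Omega$, but $M$ and $\theta$ are always
defined over $\CC$.

Put $F=\Omega(C)$ and fix an algebraic closure $\bar F$. A derivation
$\partial\in\Der_\CC(\Omega)$ acts on
$\OO_{C_\Omega}=\OO_C\otimes_\CC\Omega$ and on $M\otimes_\CC\Omega$ through
the second factor. Thus it acts on $F$, kills $\CC(C)$, and preserves every
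local ring of $C_\Omega$. It extends uniquely to $\bar F$, and the extension
commutes with $\operatorname{Gal}(\bar F/F)$.

\begin{defn}
An \emph{operator} over $\partial\in\Der_\CC(\Omega)$ is an additive map
$\nabla:E_F\to E_F$ such that $\nabla(fs)=\partial(f)s+f\nabla s$ for
$f\in F$. For a closed point $x$, choose a basis of $E_x$, and let
$\nabla_x$ be the operator over $\partial$ which kills this basis. The class
\[ p_x(\nabla)=[\nabla-\nabla_x]\in(\End E)_F/(\End E)_x \]
is called the \emph{principal part} of $\nabla$ at $x$.
\end{defn}

The class $p_x(\nabla)$ does not depend on the basis, and it vanishes for
almost all $x$. As $\partial$ varies, the operators form a vector space over
$\Omega$.

\begin{lem}\label{lem:poles}
Every element of $\bigoplus_x(\End E)_F/(\End E)_x$ is the collection of
principal parts of some operator.
\end{lem}

\begin{proof}
The image of $(p_x(\nabla))_x$ in $H^1(\End E)$ under \eqref{eq:principal}
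is represented, up to sign, by the differences of local lifts of $\partial$
to $E$. So it is the Kodaira--Spencer class of $\partial|_{\CC(S)}$. Every
derivation $\CC(S)\to\Omega$ extends to $\Omega$, and hence every class in
$H^1(\End E)$ occurs. By \eqref{eq:principal}, we obtain the prescribed
principal parts by adding an element of $(\End E)_F$ to $\nabla$.
\end{proof}

In particular, let $y$ be a point with local parameter $z$, and let
$v\in\End(E|_y)$. Then there is an operator whose only nonzero principal
part is $v/z$ at $y$. We call it an \emph{elementary operator of type}
$(y,v)$. The corresponding first-order deformation of $E$ is obtained by
moving the lattice $E_y$ by $1+\varepsilon v/z$.

For $a\in(\End E\otimes M)_F$ we put
$\nabla a=\nabla\circ a-a\circ\nabla$, which is again an element of
$(\End E\otimes M)_F$. This operation satisfies the Leibniz rule for
composition, and $\tr(\nabla a)=\partial(\tr a)$. If $a$ is regular at $x$,
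then
\begin{equation}\label{eq:polar}
\nabla a\equiv[p_x(\nabla),a]\pmod{(\End E\otimes M)_x}.
\end{equation}

\begin{lem}\label{lem:jordan}
Let $\lambda_i\in M_F\otimes_F\bar F$ be the distinct eigenvalues of
$a\in(\End E\otimes M)_F$, and $P_i$ the projectors onto its generalized
eigenspaces. For every operator $\nabla$ over $\partial$,
\[ \nabla a-\sum_i\partial(\lambda_i)P_i\ \in\ [(\End E)_F,a]. \]
\end{lem}

\begin{proof}
Trivialize $M_F$ by a rational section defined over $\CC$. Over $\bar F$,
choose a Jordan basis for $a$, and let $\nabla^0$ be the operator over
$\partial$ which kills this basis. Then
$\nabla^0a=\sum\partial(\lambda_i)P_i$, and
$\nabla a-\nabla^0a=[\nabla-\nabla^0,a]$, where $\nabla-\nabla^0$ is
$\bar F$-linear. Since $\sum\partial(\lambda_i)P_i$ is Galois invariant,
the assertion descends to $F$.
\end{proof}

Now put
\[
A=H^0(\ad E\otimes M),\qquad
B=H^0(\ad E\otimes K_C\otimes M^{-1})\simeq H^1(\ad E\otimes M)^\vee .
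\]

\begin{lem}\label{lem:commute}
We have $[a,b]=0$ for all $a\in A$ and $b\in B$.
\end{lem}

\begin{proof}
Let $\nabla$ be elementary of type $(y,v)$. By \eqref{eq:polar}, the
rational one-form $\tr(\nabla a\cdot b)$ is regular away from $y$. In
suitable local trivializations, its residue at $y$ is
\[ \tr\bigl([v,a(y)]\,b(y)\bigr)=\tr\bigl(v\,[a(y),b(y)]\bigr). \]
This vanishes by the residue theorem, and $y$ and $v$ are arbitrary.
\end{proof}

Differentiating this identity once more, we can turn a condition at one
point into an identity on the whole curve.

\begin{lem}\label{lem:rigidity}
Let $\nabla$ be elementary of type $(y,v)$, and suppose that $c\in A$
satisfies $[v,c(y)]=0$. Then $[c,\nabla b]=0$ for all $b\in B$.
\end{lem}

\begin{proof}
By \eqref{eq:polar}, $\nabla c$ is regular everywhere. It is traceless, so
it belongs to $A$, and $[\nabla c,b]=0$ by Lemma \ref{lem:commute}. Hence
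$0=\nabla[c,b]=[c,\nabla b]$.
\end{proof}

Although we shall not need it later, this already determines the generic
cohomology when the Euler characteristic is nonzero.

\begin{prop}
If $\deg M\neq g-1$, then $H^0(\ad E\otimes M)=0$ or
$H^1(\ad E\otimes M)=0$.
\end{prop}

\begin{proof}
By Serre duality we may assume that $\deg M>g-1$. Suppose that
$0\neq b\in B$, and choose $y$ with $b_0=b(y)\neq0$. By the Riemann--Roch
theorem $\dim A\geq r^2$, so some nonzero $c\in A$ vanishes at $y$. Let
$c_0$ be its leading coefficient there. Lemma \ref{lem:rigidity} gives
$[c_0,[b_0,v]]=0$ for every $r\times r$ matrix $v$. This means that
\[ c_0b_0\otimes1-c_0\otimes b_0-b_0\otimes c_0+1\otimes b_0c_0=0. \]
Projecting both factors onto traceless matrices, we get
$c_0\otimes b_0+b_0\otimes c_0=0$, which is impossible.
\end{proof}

\section{Eigenvalues of the sections of $\ad E\otimes\theta$}
\label{s:eigen}

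From now on $M=\theta$, so that $A=B$. We put $m=\dim A$. For $a\in A$, let
$T_a$ be the subbundle of $\ad E\otimes\theta$ with generic fiber
$[(\End E)_F,a]$.

\begin{lem}\label{lem:nilpotent}
The space $A$ contains no nonzero nilpotent element.
\end{lem}

\begin{proof}
Suppose that $a\neq0$ is nilpotent. Any collection of principal parts of
$T_a$ can be written as $([v_x,a])_x$ with $v_x\in(\End E)_F$, almost all
zero. Choose $\nabla$ with $p_x(\nabla)=v_x$ by Lemma \ref{lem:poles}. By
Lemma \ref{lem:jordan}, $\nabla a$ is a rational section of $T_a$. Since
$T_a$ is saturated, \eqref{eq:polar} shows that $\nabla a$ has the given
principal parts. Thus $H^1(T_a)=0$.

On the other hand, the Jordan form shows that $a\in[(\End E)_F,a]$, so
$H^0(T_a)\neq0$. Therefore $T_a$ has slope greater than $g-1$. This
contradicts the semistability of $\End E\otimes\theta$.
\end{proof}

The elements of $A$ commute by Lemma \ref{lem:commute}. So there is a
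decomposition into simultaneous generalized eigenspaces
\[ E_F\otimes_F\bar F=E_1\oplus\dots\oplus E_k . \]
Let $P_i$ be the projector onto $E_i$. The eigenvalue on $E_i$ defines an
$\Omega$-linear map $e_i:A\to\theta_F\otimes_F\bar F$, and these $k$ maps
are distinct. By tracelessness and Lemma \ref{lem:nilpotent},
\begin{equation}\label{eq:eigen}
\sum_i(\dim E_i)\,e_i=0\qquad\text{and}\qquad\bigcap_i\Ker e_i=0.
\end{equation}

\begin{lem}\label{lem:rankone}
For $i\neq j$, the $\Omega$-linear map $\alpha=e_i-e_j$ has rank one.
\end{lem}

\begin{proof}
For $c\in A$, the only eigenvalue of $[c,\,\cdot\,]$ on $\Hom(E_j,E_i)$ is
$\alpha(c)$. These maps commute, so there is a nonzero $w\in\Hom(E_j,E_i)$
such that
\[ [c,w]=\alpha(c)\,w\qquad\text{for all } c\in A. \]
Choose $a\in A$ with $\alpha(a)\neq0$. Let $C'\to C_\Omega$ be a finite
covering by a nonsingular curve over which $w$, the projectors and the
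eigenvalues are defined. Choose a point $y'\in C'$, unramified over its image
$y$, at which all of them are regular and neither $w$ nor $\alpha(a)$
vanishes. Put $v=w(y')\in\End(E|_y)$, and let $\nabla$ be elementary of type
$(y,v)$.

By \eqref{eq:polar}, the principal part of $\nabla a$ at $y$ is a nonzero
multiple of $v/z$. Hence $P_i(\nabla a)P_j$ has a pole at $y'$, and in
particular it is nonzero. Now suppose that $c\in A$ satisfies
$\alpha(c)(y')=0$. Then $[v,c(y)]=0$, so $c$ commutes with $\nabla a$ by
Lemma \ref{lem:rigidity}. It therefore commutes with the nonzero element
$P_i(\nabla a)P_j$ of $\Hom(E_j,E_i)$, which forces $\alpha(c)=0$. Thus
$\Ker\alpha$ contains a hyperplane of $A$.
\end{proof}

\begin{cor}\label{cor:eta}
If $m\geq2$, then there is a nonzero $\eta\in\theta_F\otimes_F\bar F$ such
that $e_i(A)\subset\Omega\eta$ for all $i$.
\end{cor}

\begin{proof}
Put $\alpha_i=e_i-e_1$ for $i>1$. These maps and their pairwise differences
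have rank one. If two maps of rank one have a difference of rank one, then
they have the same kernel or the same image. By \eqref{eq:eigen},
$\bigcap\Ker\alpha_i=0$. Since $m\geq2$, two of the $\alpha_i$ have different
kernels, and hence a common image $\Omega\eta$. The kernel of any other
$\alpha_l$ differs from at least one of these two kernels, so its image is
$\Omega\eta$ as well. Finally, $re_1=-\sum_{i>1}(\dim E_i)\alpha_i$.
\end{proof}

\section{The variation of eigenvalues and the spectral curve}
\label{s:variation}

In this section we assume that $m\geq1$ and make a definite choice of
$\Omega$. Let $\Omega_0$ be an algebraic closure of $\CC(S)$, and
$a_1,\dots,a_m$ a basis of the space $A$ formed over $\Omega_0$. Let $\Omega$
be an algebraic closure of $\Omega_0(t_1,\dots,t_m)$, where the $t_\nu$ are
indeterminates, and put
\[ a=t_1a_1+\dots+t_ma_m . \]
This element has two useful properties.
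\begin{enumerate}
\item[(G1)] Every element of $A$ has the form $\nabla a$ for some operator
$\nabla$. Indeed, $E$ is defined over $\Omega_0$, so $\partial/\partial t_\nu$
acts on it, and the resulting operator sends $a$ to $a_\nu$.
\item[(G2)] A linear relation with rational coefficients among the $e_i(a)$
holds also among the maps $e_i$. Indeed, the $t_\nu$ are algebraically
independent over the algebraic closure of $\Omega_0(C)$, over which all
$e_i(a_\nu)$ are defined.
\end{enumerate}
In particular the $e_i(a)$ are distinct, and the $E_i$ are the generalized
eigenspaces of $a$.

Let $Z\subset\End E$ be the centralizer of $a$. It is a subbundle and a sheaf
of algebras, and $Z=\OO\oplus Z_0$ with $Z_0=Z\cap\ad E$. Under the trace
pairing, the orthogonal complement of $Z_F$ is $[(\End E)_F,a]$. Hence
\begin{equation}\label{eq:dual}
(\ad E\otimes\theta)/T_a\simeq Z_0^\vee\otimes\theta .
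\end{equation}

Let $R$ be the Galois-invariant part of $\bigoplus_i\bar FP_i$. It is an
\'etale $F$-algebra contained in the center of $Z_F$. Let
$\pi:\Sigma\to C_\Omega$ be the normalization of $C_\Omega$ in $R$; it is the
normalization of the reduced spectral curve of $a$. Denote its components by
$\Sigma_1,\dots,\Sigma_n$ and the corresponding idempotents by
$Q_1,\dots,Q_n\in R$. Each $Q_j$ is the sum of one Galois orbit of the $P_i$.

We regard a rational section of $\pi^*\theta$ as an element
$\rho=\sum_i\rho_iP_i$ of $R\otimes_F\theta_F$. The symbol $\tr\rho$ means
its trace as a twisted endomorphism of $E_F$. Let $D$ be the ramification
divisor of $\pi$, so that $\OO_\Sigma(D)$ is the inverse different, and put
\[
W=H^0\bigl(\Sigma,\pi^*\theta(D)\bigr)=\bigoplus_jQ_jW,\qquad
W_0=\{\rho\in W\mid\tr\rho=0\}.
\]
For $\partial\in\Der_\CC(\Omega)$, the variation of the eigenvalues of $a$ is
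\[ \rho^\partial=\sum_i\partial\bigl(e_i(a)\bigr)P_i\in R\otimes_F\theta_F . \]

\begin{prop}\label{prop:variation}
We have $W_0=\{\rho^\partial\mid\partial\in\Der_\CC(\Omega)\}$ and
$\dim W_0=m-\deg Z$.
\end{prop}

\begin{proof}
First we show that $\rho^\partial\in W_0$. It is traceless by
\eqref{eq:eigen}. Let $x\in\Sigma$ lie over $y$ with ramification index $l$.
Choose a generator of $\theta$ near $y$ and a function $z$ which is \'etale
at $y$, both defined over $\CC$, and put $z_0=z(y)\in\Omega$. The completed
local ring of $\Sigma$ at $x$ is $\Omega[[u]]$, where $u^l=z-z_0$. Let
$\partial'$ be the derivation of $\Omega((u))$ which applies $\partial$ to
the coefficients. On the function field of the component through $x$ we have
\[ \partial=\partial'-\partial(z_0)\,\frac{d}{dz}, \]
because the two sides agree on $\Omega$ and kill $z$. The eigenvalue of $a$
is integral over $\OO_y$, so it lies in $\Omega[[u]]$. Its image under
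$\partial$ therefore lies in $u^{1-l}\Omega[[u]]$, as required.

Next, the trace pairing defines an injective map
\begin{equation}\label{eq:inject}
W_0\longrightarrow H^0(Z_0^\vee\otimes\theta).
\end{equation}
Indeed, for a local section $\zeta$ of $Z$, put
$\zeta^\flat=\sum_i\tr(P_i\zeta)P_i\in R$. Each $\tr(P_i\zeta)$ is a sum of
eigenvalues of $\zeta$, so $\zeta^\flat$ is a local section of
$\pi_*\OO_\Sigma$. Hence $\tr(\rho\zeta)=\Tr_{R/F}(\rho\zeta^\flat)$ is
regular for $\rho\in W$. The map is injective since every $P_i$ lies in
$Z_F\otimes_F\bar F$.

Last, every $s\in H^0(Z_0^\vee\otimes\theta)$ is the image of some
$\rho^\partial$. Using \eqref{eq:dual}, lift $s$ to a rational section
$\tilde s$ of $\ad E\otimes\theta$. Since $s$ also has a regular lift near
each point $x$, there are $v_x\in(\End E)_F$, almost all zero, such that
$\tilde s-[v_x,a]$ is regular at $x$. Choose $\nabla$ with
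$p_x(\nabla)=v_x$. Then $\tilde s-\nabla a\in A$ by \eqref{eq:polar}. By (G1),
we can add another operator to $\nabla$ so that $\tilde s=\nabla a$. If this
operator lies over $\partial$, then Lemma \ref{lem:jordan} says that
$\rho^\partial$ maps to $s$.

Thus \eqref{eq:inject} is bijective, and every element of $W_0$ has the form
$\rho^\partial$. Moreover, $H^0(Z_0\otimes\theta)=A$ by Lemma
\ref{lem:commute}. By Serre duality and the Riemann--Roch theorem,
\[ \dim W_0=h^1(Z_0\otimes\theta)=m-\deg Z_0=m-\deg Z.\qedhere \]
\end{proof}

The simplicity of $E$ enters through the following estimate.

\begin{lem}\label{lem:degree}
We have $\deg Z\leq1-n$.
\end{lem}

\begin{proof}
Let $N$ be the intersection of $Z$ with the radical of $Z_F$. It is a
saturated nilpotent ideal, and $\deg N\leq0$ because $\End E$ is semistable.
Put $\cB=Z/N$ and $\cB'=\bigoplus_jQ_j\cB\supset\cB$. Since the $Q_j$ are
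central, both are locally free sheaves of algebras, with the same semisimple
generic fiber. The trace form of the regular representation gives an
injective homomorphism $\cB'\to(\cB')^\vee$, so $\deg\cB'\leq0$. It remains
to prove that $\cB'/\cB$ has length at least $n-1$.

The $n$-dimensional algebra $\bigoplus_j\Omega Q_j$ is contained in
$H^0(\cB')$. Its intersection with $H^0(\cB)$ is a subalgebra, and so is
spanned by idempotents, each of which is a sum of some of the $Q_j$. Let $Q$
be such an idempotent. Since $N$ is nilpotent, the image of $Q$ in $\cB_x$
lifts to an idempotent $Q'\in Z_x$ for each $x$. The element $Q-Q'$ of $Z_F$
is nilpotent. As $Q$ is central, it also satisfies $(Q-Q')^3=Q-Q'$. Hence
$Q=Q'$ lies in $Z_x$. So $Q$ is a global endomorphism of the simple bundle
$E$, and $Q$ is $0$ or $1$. Therefore $(\bigoplus_j\Omega Q_j)/\Omega$
injects into $H^0(\cB'/\cB)$.
\end{proof}

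\begin{lem}\label{lem:upper}
If $m\geq2$, then $\dim W_0\leq n$.
\end{lem}

\begin{proof}
Take $\eta$ as in Corollary \ref{cor:eta}, and write $e_i(a)=\kappa_i\eta$
with $\kappa_i\in\Omega$. Put
\[
\Lambda=\{\rho\in R\otimes_F\theta_F\mid
\rho_i\in\Omega\eta\text{ for all }i\}=\bigoplus_jQ_j\Lambda .
\]
An element of $Q_jR\otimes_F\theta_F$ is determined by any one of its
coordinates in the orbit belonging to $Q_j$, since the others are its
conjugates. So $\dim Q_j\Lambda\leq1$, and it suffices to prove that
$W_0\subset\Lambda$.

Call $\Sigma_j$ \emph{active} if the eigenvalue of $a$ on $\Sigma_j$ is not
identically zero. The map $c\mapsto\sum_ie_i(c)P_i$ embeds $A$ in $\Lambda$
by \eqref{eq:eigen}. By (G2), its image vanishes on every component which is
not active. Since $m\geq2$, there are at least two active components.

By Proposition \ref{prop:variation}, every $\rho\in W_0$ equals some
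$\rho^\partial$. Putting $f=\partial(\eta)/\eta\in\bar F$, we have
\begin{equation}\label{eq:shape}
\rho_i/\eta=\partial(\kappa_i)+\kappa_if\qquad\text{for all }i.
\end{equation}
If $\rho$ vanishes on an active component, then \eqref{eq:shape} gives
$f\in\Omega$, and hence $\rho\in\Lambda$. In particular,
$W_0\cap Q_jW\subset\Lambda$ for every $j$.

For arbitrary $\rho\in W_0$, put $\sigma_j=\tr(Q_j\rho)\in H^0(\theta)$ and
$q_j=\tr Q_j$, which is a positive integer. Since $\sum_j\sigma_j=0$,
\[
\rho=\sum_j\Bigl(Q_j\rho-\frac{\sigma_j}{q_j}Q_j\Bigr)
+\sum_j\sigma_j\Bigl(\frac{Q_j}{q_j}-\frac{Q_1}{q_1}\Bigr).
\]
The terms of the first sum lie in $W_0\cap Q_jW$. It therefore remains to
treat elements $\rho\in W_0$ with $\rho_i=\gamma_i\sigma$, where
$\sigma\in H^0(\theta)$ and the $\gamma_i$ are rational numbers.

Suppose that such a $\rho$ does not lie in $\Lambda$. Then $f\notin\Omega$,
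and in the $\Omega$-vector space $\bar F/\Omega$ the equation
\eqref{eq:shape} becomes
\[ \gamma_i\,[\sigma/\eta]=\kappa_i\,[f],\qquad [f]\neq0. \]
Hence $\gamma_i\kappa_l=\gamma_l\kappa_i$ for all $i$ and $l$. By (G2),
$\gamma_ie_l=\gamma_le_i$ as maps on $A$. Choosing $i$ with $\gamma_i\neq0$,
we see that every $e_l$ is a multiple of $e_i$, which has rank at most one.
As $m\geq2$, this contradicts \eqref{eq:eigen}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:curve}]
Suppose that $m\geq2$. Proposition \ref{prop:variation} and Lemmas
\ref{lem:degree} and \ref{lem:upper} give
\[ m+n-1\leq m-\deg Z=\dim W_0\leq n, \]
which is a contradiction. So $m\leq1$, and Lemma \ref{lem:parity} determines
its value.
\end{proof}

\section{The two-form on moduli of sheaves on a surface}\label{s:surface}

We work again over $\CC$. Let $\omega\in H^0(K_X)$ be a section whose zero
scheme is a nonsingular curve $C$, not necessarily connected. By the
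adjunction formula, $\theta=K_X|_C$ is a theta characteristic.

\begin{prop}\label{prop:restrict}
If $c_2$ is sufficiently large, then the corank of $\tau_\omega$ at a general
point of $\cM_H(r,L,c_2)$ is the minimum of $h^0(C,\ad E\otimes\theta)$ over
all rank-$r$ bundles $E$ on $C$ with determinant $L|_C$.
\end{prop}

This reduction is the one used in \cite{O1,O3}. We include the argument for
completeness.

\begin{proof}
By Fact \ref{fact:surface}, a general point of $\cM$ is a stable bundle $\cF$
with $H^0(\ad\cF\otimes K_X^{\otimes2})=0$. Multiplying by $\omega$, we see
that $H^0(\ad\cF\otimes K_X)=0$ as well, so $\cM$ is nonsingular at $\cF$.
By \eqref{eq:form} and Serre duality, the kernel of $\tau_\omega$ is the
kernel of
\[ \omega:H^1(\ad\cF)\longrightarrow H^1(\ad\cF\otimes K_X). \]
The exact sequence
\[
0\longrightarrow\ad\cF\overset{\omega}{\longrightarrow}\ad\cF\otimes K_X
\longrightarrow\ad\cF|_C\otimes\theta\longrightarrow0
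\]
identifies this kernel with $H^0(C,\ad\cF|_C\otimes\theta)$.

Moreover, $H^2(\ad\cF(-C))$ is dual to
$H^0(\ad\cF\otimes K_X^{\otimes2})=0$. Hence the restriction map
$H^1(X,\ad\cF)\to H^1(C,\ad\cF|_C)$ is surjective. Take an \'etale
neighborhood of $\cF$ in $\cM$ which carries a universal family. Restriction
to $C$ maps it to the stack of bundles on $C$ with determinant $L|_C$, and
this morphism is smooth at $\cF$. The stack is irreducible, so the image
meets the open substack on which $h^0(\ad E\otimes\theta)$ is minimal. The
proposition follows from the irreducibility of $\cM$.
\end{proof}

If $C$ is connected of genus at least two, then Proposition
\ref{prop:restrict} and Theorem \ref{thm:curve} show that the generic corank
is at most one. The corank of an alternating form has the same parity as the
dimension of the space. This proves Theorem \ref{thm:surface}.

\begin{rem}\label{rem:lowgenus}
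Proposition \ref{prop:restrict} now gives the generic corank for every
two-form whose zero scheme is a nonsingular curve. It is a sum over the
components $C'$ of that curve. Put $d=L\cdot C'$. A component of genus at
least two contributes the number in Theorem \ref{thm:curve}. On a rational
component the general bundle is balanced, and the contribution is
$d_0(r-d_0)$, where $0\leq d_0<r$ and $d_0\equiv d\pmod r$. On an elliptic
component, put $h=\gcd(r,d)$. By \cite{At}, the general bundle is a sum of $h$
stable bundles of rank $r/h$, and the endomorphism bundle of each summand is
the sum of all line bundles of order dividing $r/h$. So the contribution is
$h-1$ if $\theta|_{C'}$ is trivial, $h$ if $\theta|_{C'}$ is nontrivial and
$r/h$ is even, and $0$ otherwise.
\end{rem}

\end{document}
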